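\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tef}{transcendental entire function}
\newcommand\qfor{\quad\text{for }}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\begin{document}

\title[Escaping sets of positive area]{A sharp growth condition for the escaping set to have positive area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every {\tef} of sufficiently small growth has a fast escaping set of positive area. This answers a question of Bergweiler and Rempe. The Julia set of such a function also has positive area, unless there is a multiply connected Fatou component. Our growth condition is best possible. In particular, there is a function of order zero for which the Julia set and the escaping set have area zero.
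\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a {\tef}, and let $f^n$ denote its $n$th iterate. The \emph{Fatou set} $F(f)$ is the largest open set in which the iterates form a normal family, its components are the \emph{Fatou components}, and its complement is the \emph{Julia set} $J(f)$. We refer to \cite{B93} for the basic theory.

The \emph{escaping set}
$$I(f)=\{z : f^n(z)\to\infty \text{ as } n\to\infty\}$$
was first investigated in general by Eremenko \cite{E}, and is the subject of the survey \cite{BR}. Write $M(r,f)=\max_{|z|=r}|f(z)|$, and let $M^n(r,f)$ be the $n$th iterate of $r\mapsto M(r,f)$. Fix $R>e$ such that $M(r,f)>r$, for $r\geq R$, and set
$$A_R(f)=\{z : |f^n(z)|\geq M^n(R,f), \text{ for } n\geq 0\}, \qquad A(f)=\bigcup_{k\geq0}f^{-k}(A_R(f)).$$
The set $A(f)\subset I(f)$ does not depend on $R$, and is called the \emph{fast escaping set}; see \cite{BH,RS12}.

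This paper concerns the area, in other words the plane Lebesgue measure, of these sets. McMullen \cite{McM} showed that the escaping set and the Julia set have positive area for the functions of the sine family. Further criteria for positive area were given in \cite{AB,B18,BC,Sarea}. Each of these assumes something about $f$ besides an upper bound on its growth. However, a function of small growth is large except near its zeros, and so it is natural to expect most of its orbits to escape. Bergweiler and Rempe asked whether $I(f)$ has positive area whenever $f$ has order less than $1/2$ \cite[Question 9.18]{BR}. They also asked whether there is \emph{any} rate of growth below which $I(f)$ always has positive area \cite[Question 9.19]{BR}. The first question was recently answered by Bergweiler and Cui \cite[Theorem 1.1]{BCui}, as follows.

\begin{theorem}
\label{BCth}
For every $\rho>0$ there is an entire function $f$ of order $\rho$ such that $I(f)\subset J(f)$ and $J(f)$ has area zero.
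\end{theorem}

This leaves open the second question, and the case of order zero. We answer the second question in the affirmative, and we identify the critical rate of growth, which lies among the functions of order zero.

In our main result we say that a measurable set $E$ has \emph{logarithmic density one} if
$$\lim_{r\to\infty}\frac{1}{2\pi\log r}\int_{E\cap\{1\leq|z|\leq r\}}\frac{d\operatorname{area}(z)}{|z|^2}=1.$$
Such a set has infinite area.

\begin{theorem}
\label{maintheo}
Suppose that $f$ is a {\tef}, and that $R>e$ is such that $M(r,f)>r$, for $r\geq R$. Set
$$R_n=M^n(R,f) \quad\text{and}\quad \varepsilon_n=\max_{R_n\leq r\leq R_{n+1}}\frac{\log\log M(r,f)}{\log r},$$
and suppose that
\begin{equation}
\label{RScond}
\sum_{n=1}^\infty\varepsilon_n<\infty.
\end{equation}
Then $A_R(f)$ has logarithmic density one, and so $A(f)$ and $I(f)$ have positive area. If also $f$ has no multiply connected Fatou components, then $J(f)\cap A_R(f)$ has logarithmic density one.
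\end{theorem}

No assumption is made on the regularity of the growth of $f$, or on the location of its zeros or singular values. Our second result shows that Theorem~\ref{maintheo} is sharp. Here, and in the rest of the paper, $e_0=1$ and $e_{k+1}=\exp(e_k)$, for $k\geq0$.

\begin{theorem}
\label{sharptheo}
Suppose that $\eta:(0,\infty)\to(0,\infty)$ is non-increasing, that
\begin{equation}
\label{etalower}
\eta(r)\geq\frac{1}{\log\log r}, \qfor\text{large } r,
\end{equation}
and that $\sum_{k=1}^\infty\eta(e_k)=\infty$. Then there is a {\tef} $f$ such that
\begin{equation}
\label{growth}
\log M(r,f)\leq r^{\eta(r)}, \qfor\text{large } r,
\end{equation}
$F(f)$ is the basin of an attracting fixed point, and $J(f)$ has area zero. In particular, $I(f)$ has area zero.
\end{theorem}

Condition (\ref{etalower}) is only a normalisation, since adding $1/\log\log r$ to $\eta(r)$, for large $r$, does not affect the convergence of $\sum\eta(e_k)$. The two theorems combine to give the following.

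\begin{corollary}
\label{cor}
Suppose that $\eta:(0,\infty)\to(0,\infty)$ is non-increasing and satisfies (\ref{etalower}). Then $I(f)$ has positive area for every {\tef} $f$ which satisfies (\ref{growth}) if and only if
$$\sum_{k=1}^\infty\eta(e_k)<\infty.$$
The same is true with $A(f)$ in place of $I(f)$.
\end{corollary}

\begin{remark}
The series converges if, for large $r$, $1/\eta(r)$ is an iterate of the logarithm. For example, $A(f)$ has positive area whenever $\log M(r,f)\leq r^{1/\log\log r}$, for large $r$. To see the threshold more closely, let $\log^* r$ be the least $k\in\N$ such that $r\leq e_k$. The condition
$$\log\log M(r,f)\leq\frac{\log r}{(\log^* r)^{\alpha}}, \qfor\text{large } r,$$
forces $I(f)$ to have positive area if $\alpha>1$, but not if $\alpha=1$. In particular, Theorem~\ref{BCth} also holds for $\rho=0$.
\end{remark}

\begin{remark}
Condition (\ref{RScond}) is due to Rippon and Stallard \cite{RS13}. They showed that it implies that $A_R(f)$ is a \emph{spider's web}, and that it is sharp for this conclusion; see \cite{RS12} for the definition. Their proof uses the minimum modulus on a sequence of circles, and gives no information about area. Their result and Theorem~\ref{maintheo} show that, under (\ref{RScond}), the sets $A(f)$ and $I(f)$ are spiders' webs of positive area. The first spiders' webs of positive area were found in \cite{Sarea}.
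\end{remark}

\begin{remark}
The hypothesis on Fatou components in Theorem~\ref{maintheo} is needed, since Bishop \cite{Bishop} constructed functions of arbitrarily slow growth with Julia sets of dimension one. It holds if there is $k>1$ such that $f$ has a zero in $\{r\leq|z|\leq kr\}$, for all large $r$. This is because the forward images of a multiply connected Fatou component tend to infinity \cite{Baker}, and contain round annuli about the origin of modulus tending to infinity \cite{Zheng}. Thus, for example, the Julia set of $\prod_{j=1}^\infty(1-2^{-j}z)$ has positive area.
\end{remark}

Our starting point is the method used by Sixsmith \cite{Sgenus}, following Bergweiler and Karpi\'nska \cite{BK}, to show that certain fast escaping sets have Hausdorff dimension two. This method rests on finding a set in which the logarithmic derivative is large and nearly constant. In \cite{Sgenus} the zeros $a_j$ of $f$ lie in a sector, and in an opposite sector $|zf'(z)/f(z)|$ is compared with $\sum_j |z|/(|z|+|a_j|)$. We show that, for arbitrary zeros, the same sum approximates $zf'(z)/f(z)$ \emph{in mean}. The constructions in \cite{BK,Sgenus} lose a fixed proportion of the area at each step. This is harmless for dimension, but not for our purpose, and so we replace the nested sets of these papers by two integrations by parts. The loss at the $n$th step is then $O(\varepsilon_n+\varepsilon_{n+1})$.

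The function in Theorem~\ref{sharptheo} is a product with positive zeros of high multiplicity, some of which are moved onto the critical values. This device is taken from \cite{BCui}, and products of a similar form were used in \cite{RS13}. In \cite{BCui}, every large annulus of a fixed modulus contains a definite proportion of points which are mapped close to an attracting fixed point. For a function of order zero this proportion cannot stay bounded below. We arrange the zeros in sparse clusters, and show that the small proportions captured at successive steps add up.

The paper is organised in the following way. Section~\ref{Sdefs} fixes our notation, and Section~\ref{Slemmas} states five lemmas. In Section~\ref{Sproofs} we deduce Theorem~\ref{maintheo}, Theorem~\ref{sharptheo} and Corollary~\ref{cor} from these. The lemmas are proved in Sections~\ref{Ssize}--\ref{Sdensity}.

\section{Definitions and assumptions}
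\label{Sdefs}
Throughout, $f$ is a {\tef} of order less than one. The letter $C$ denotes a positive absolute constant, which may change from one occurrence to the next. We write $B(a,r)$ for the open disc with centre $a$ and radius $r$, and $1_E$ for the characteristic function of a set $E$.

For $z\neq0$ we always write $z=e^{x+i\theta}$, and $\nabla$ is the gradient with respect to $(x,\theta)$. We use the measure $d\lambda=dx\,d\theta/2\pi$ and the annuli
$$\Omega(\alpha,\beta)=\{z : \alpha\leq\log|z|\leq\beta\},$$
so that $\lambda(\Omega(\alpha,\beta))=\beta-\alpha$. For a Borel set $E\subset\{z:|z|\geq1\}$, we set
$$\Delta(E)=\sup_{y>0}\frac{\lambda(E\cap\Omega(0,y))}{y}.$$

We put
$$u(z)=\log|f(z)| \quad\text{and}\quad L(z)=\frac{zf'(z)}{f(z)},$$
and note that $\partial u/\partial x=\Real L$ and $\partial u/\partial\theta=-\Imag L$. By Hadamard's theorem,
$$f(z)=cz^q\prod_{j=1}^\infty\left(1-\frac{z}{a_j}\right), \quad\text{where } c\neq0,\ q\geq0 \text{ and } \sum_{j=1}^\infty\frac{1}{|a_j|}<\infty.$$
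Define
$$\Phi(x)=\log|c|+qx+\sum_{j=1}^\infty\log\left(1+\frac{e^x}{|a_j|}\right), \qquad \nu(x)=\Phi'(x)=q+\sum_{j=1}^\infty\frac{e^x}{e^x+|a_j|}.$$
Then $u(z)\leq\log M(e^x,f)\leq\Phi(x)$, and $\nu(x)\to\infty$ as $x\to\infty$. Also
\begin{equation}
\label{nudash}
\frac14\sum_{j=1}^\infty e^{-|x-\log|a_j||}\leq\nu'(x)=\sum_{j=1}^\infty\frac{e^x|a_j|}{(e^x+|a_j|)^2}\leq\nu(x),
\end{equation}
and so $\nu(x)\leq\nu(x+1)\leq e\nu(x)$. The function $x\nu(x)-\Phi(x)$ has derivative $x\nu'(x)$, and hence tends to infinity. We may therefore fix $x_*\geq1$ such that
\begin{equation}
\label{xstar}
\nu(x)\geq4 \quad\text{and}\quad 0<\Phi(x)\leq x\nu(x), \qfor x\geq x_*.
\end{equation}
In expressions which involve functions of $z$, the letter $\nu$ stands for $\nu(\log|z|)$. Finally, we define
$$W(z)=\sum_{j=1}^\infty\omega\left(\frac{z}{a_j}\right), \quad\text{where } \omega(w)=\frac{2|w|}{|w-1|(1+|w|)}.$$
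The function $W$ is continuously differentiable in $\C\setminus\{0,a_1,a_2,\ldots\}$, and tends to infinity at each $a_j$.

\section{Lemmas required for the proofs of Theorems~\ref{maintheo} and~\ref{sharptheo}}
\label{Slemmas}
Our first lemma shows that $W$ controls both the difference between $L$ and $\nu$ and the variation of $L$. It also shows that $W/\nu$ is small on average when $f$ has small growth. It takes the place of \cite[Lemma 3.1]{Sgenus}, and is proved in Section~\ref{Ssize}.

\begin{lemma}
\label{sizelemma}
Suppose that $f$ is a {\tef} of order less than one. Then, at each point $z\neq0$ such that $f(z)\neq0$,
\begin{equation}
\label{pointwise}
|L-\nu|\leq W, \qquad |zL'|\leq W(1+W), \qquad |\nabla W|\leq2W(1+W).
\end{equation}
Moreover, if $x_*\leq\alpha<\beta$, then
\begin{gather}
\label{meanW}
\int_{\Omega(\alpha,\beta)}\frac{W}{\nu}\,d\lambda\leq C\log\nu(\beta),\\
\label{badset}
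\lambda\big(\{z\in\Omega(\alpha,\beta) : |f(z)|<M(e^\alpha,f) \text{ or } |L(z)|<2\}\big)\leq C\log\nu(\beta).
\end{gather}
\end{lemma}

Next we show that, where $L$ is large and varies slowly, the distribution of the values of $f$ is almost unchanged by rotations and dilations. We use this in the proofs of both theorems.

\begin{lemma}
\label{flowlemma}
Suppose that $f$ is a {\tef}, that $\Omega=\Omega(\alpha,\beta)$, and that $\chi:\Omega\to[0,1]$ is a Lipschitz function such that $f$ and $f'$ have no zeros in the support of $\chi$. Set
$$\mathcal{E}(\chi)=\int\left(\frac{|\nabla\chi|}{|L|}+\frac{2\chi|zL'|}{|L|^2}\right)d\lambda+2\sup\frac{\chi}{|L|},$$
where the integral and the supremum are over the support of $\chi$. Then, for every Borel function $\varphi:\C\to[0,1]$,
$$\left|\int_\Omega\chi\,\varphi(e^\tau f)\,d\lambda-\int_\Omega\chi\,\varphi(f)\,d\lambda\right|\leq|\tau|\,\mathcal{E}(\chi), \qfor\tau\in\C.$$
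\end{lemma}

The third lemma is the main step in the proof of Theorem~\ref{maintheo}. It is essential that the coefficient of $\beta\Delta(E)$ is exactly one.

\begin{lemma}
\label{pulllemma}
Suppose that $f$ is a {\tef} of order less than one, and that $E\subset\{z:|z|\geq1\}$ is a Borel set. Then
$$\lambda\big(f^{-1}(E)\cap\Omega(\alpha,\beta)\big)\leq\beta\Delta(E)+C\log\nu(\beta), \qfor x_*\leq\alpha<\beta.$$
\end{lemma}

Lemmas~\ref{flowlemma} and~\ref{pulllemma} are proved in Section~\ref{Spull}.

The remaining two lemmas concern Theorem~\ref{sharptheo}. Given $\eta$ as in that theorem, we define the non-decreasing, integer-valued function
\begin{equation}
\label{elldef}
\ell(x)=\left\lceil\frac{1}{\eta(\exp(x^2))}\right\rceil.
\end{equation}
By (\ref{etalower}), we have $\ell(x)\leq2\log x+1$, for large $x$. If $0<X\leq e_k$, then $\exp^n(X)\leq e_{n+k}$, and $\exp(e_{n+k}^2)\leq e_{n+k+2}$. Hence $1/\ell(\exp^n(X))\geq\frac12\min\{1,\eta(e_{n+k+2})\}$, and so
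\begin{equation}
\label{diverges}
\sum_{n=1}^\infty\frac{1}{\ell(\exp^n(X))}=\infty, \qfor X>0.
\end{equation}

\begin{lemma}
\label{conslemma}
Suppose that $\eta$ satisfies the hypotheses of Theorem~\ref{sharptheo}. Then there exist a {\tef} $f$, a constant $c_1>0$ and a sequence $(s_j)_{j\in\N}$, with $s_1=100$ and $s_{j+1}-s_j\geq10$, such that the following all hold.
\begin{enumerate}[(i)]
\item The function $f$ has order at most $1/3$ and satisfies (\ref{growth}), and its zeros are $0$ and the points $e^{s_j}$.
\item $|f(z)|\leq|z|/4$, for $|z|\leq1$, and $|f|\leq1/4$ in each disc $D_j=B(e^{s_j},e^{s_j}/30)$.
\item Every critical value of $f$ lies in
$$P=\overline{B(0,1/4)}\cup\bigcup_{j=1}^\infty\overline{B(e^{s_j},e^{s_j}/60)}.$$
\item $\nu'(x)\geq x^{10}$, for large $x$.
\item If $X$ is large, $T=\lceil X^3\rceil$ and $X\leq y\leq e^X-T$, then
$$\lambda\big(\{z\in\Omega(y,y+T):|f(z)|<1\}\big)\geq\frac{c_1T}{\ell(e^X)}.$$
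\end{enumerate}
\end{lemma}

By part (ii), the origin is an attracting fixed point, and its basin contains the closed unit disc and all the discs $D_j$. We let $K$ be the complement of this basin. The set $K$ is closed, and $f^{-1}(K)=K$.

\begin{lemma}
\label{densitylemma}
Suppose that $f$ is the function in Lemma~\ref{conslemma}. Then
$$\lambda(K\cap\Omega(X,X+1))\leq\frac{2}{X}, \qfor\text{large } X.$$
\end{lemma}

We prove these two lemmas in Sections~\ref{Scons} and~\ref{Sdensity}.

\section{Proofs of Theorem~\ref{maintheo}, Theorem~\ref{sharptheo} and Corollary~\ref{cor}}
\label{Sproofs}
We need the following criterion \cite[Theorem 3.1]{Sarea}.

\begin{lemma}
\label{Julialemma}
Suppose that $f$ is a {\tef}, that $z\in I(f)$, and that $\kappa>1$. Suppose also that, for all large $n$, the point $z_n=f^n(z)$ satisfies $f(z_n)\neq0$ and $|z_nf'(z_n)/f(z_n)|\geq\kappa$. Then $z$ lies in $J(f)$ or in a multiply connected Fatou component.
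\end{lemma}

\begin{proof}[Proof of Theorem~\ref{maintheo}]
Since $\varepsilon_n\to0$, the function $f$ has order zero. Put $x_n=\log R_n$. Since $f$ is transcendental, $\log M(r,f)/\log r\to\infty$ as $r\to\infty$, and so $x_{n+1}/x_n\to\infty$.

We first estimate $\nu$. Let $r=e^x$ be large. The zeros with $|a_j|>r^2$ contribute at most $\sum_{|a_j|>r^2}|a_j|^{-1/2}\leq1$ to $\nu(x)$. By Jensen's formula, the number of zeros with $|a_j|\leq r^2$ is at most $(\log M(r^3,f)-\log|c|)/\log r$. Hence $\nu(x)\leq\log M(r^3,f)$. It follows that there exists $N\in\N$ such that $x_N\geq x_*$ and
\begin{equation}
\label{nusmall}
\log\nu(x)\leq3(\varepsilon_n+\varepsilon_{n+1})x, \qfor x_n\leq x\leq x_{n+1},\ n\geq N.
\end{equation}

For $n\geq N$, set $\Omega_n=\Omega(x_n,x_{n+1})$ and
$$Z_n=\{z\in\Omega_n : |f(z)|\geq R_{n+1} \text{ and } |L(z)|\geq2\}.$$
By the maximum principle, $f(Z_n)\subset\Omega_{n+1}$. Define
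$$E_{n,m}=\{z\in\Omega_n : f^k(z)\notin Z_{n+k}, \text{ for some } k \text{ with } 0\leq k<m\}.$$
Then $E_{n,0}=\emptyset$, and
$$E_{n,m+1}\subset(\Omega_n\setminus Z_n)\cup\big(\Omega_n\cap f^{-1}(E_{n+1,m})\big).$$
We apply (\ref{badset}) and Lemma~\ref{pulllemma} with $\alpha=x_n$, and obtain
$$\lambda(E_{n,m+1}\cap\Omega(0,\beta))\leq\beta\Delta(E_{n+1,m})+C\log\nu(\beta), \qfor x_n<\beta\leq x_{n+1}.$$
Since $E_{n,m+1}\subset\Omega_n$, we deduce from (\ref{nusmall}) that
$$\Delta(E_{n,m+1})\leq\Delta(E_{n+1,m})+C(\varepsilon_n+\varepsilon_{n+1}).$$
By induction on $m$, we have $\Delta(E_{n,m})\leq\delta_n$, for all $m$, where $\delta_n=C\sum_{k\geq n}\varepsilon_k$. The sets $E_{n,m}$ increase with $m$. Hence $\Delta(\Omega_n\setminus G_n)\leq\delta_n$, where
$$G_n=\{z : f^k(z)\in Z_{n+k}, \text{ for } k\geq0\}.$$

Let $G=\bigcup_{n\geq N}G_n$. If $n>N$ and $x_n\leq y\leq x_{n+1}$, then
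$$\frac{\lambda(\Omega(0,y)\setminus G)}{y}\leq\frac{x_{n-1}}{x_n}+\delta_{n-1}+\delta_n.$$
The right-hand side tends to zero, by (\ref{RScond}), and so $G$ has logarithmic density one. If $z\in G$, then $|f^k(z)|\geq R_k$ and $|L(f^k(z))|\geq2$, for $k\geq0$. Thus $G\subset A_R(f)$. If $f$ has no multiply connected Fatou components, then also $G\subset J(f)$, by Lemma~\ref{Julialemma}.
\end{proof}

The next proof passes from Lemma~\ref{densitylemma} to area zero by a standard argument with points of density; compare \cite{Stallard} and \cite[Theorem 1.2]{BCui}.

\begin{proof}[Proof of Theorem~\ref{sharptheo}]
Let $f$ be the function in Lemma~\ref{conslemma}. It is enough to show that $K$ has area zero. For then the open set $F(f)\cap K$ is empty, so $F(f)$ is the basin of the origin and $I(f)\subset K=J(f)$.

By Wiman's theorem, the minimum modulus of a {\tef} of order less than $1/2$ is unbounded \cite[Chapter 8]{Titch}. Hence $f$ has no finite asymptotic values. So the closed set $P$ contains all the singular values of $f$, and $f(P)\subset P$. Put $\gamma=1/200$. If $w\in K$, then $|w|>1$ and $w\notin\bigcup_jD_j$, and it follows that $B(w,2\gamma|w|)\cap P=\emptyset$.

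Suppose that $K$ has positive area, and let $z\in K$ be a point of density of $K$. Put $z_n=f^n(z)$ and $r_n=|z_n|/|(f^n)'(z)|$. There is a univalent branch $\Psi_n$ of the inverse of $f^n$ in $B(z_n,2\gamma|z_n|)$ such that $\Psi_n(z_n)=z$. Let $B_n=B(z_n,\gamma|z_n|)$. By Koebe's theorems, the distortion of $\Psi_n$ in $B_n$ is bounded by an absolute constant, and
\begin{equation}
\label{koebe}
B(z,\gamma r_n/4)\subset\Psi_n(B_n)\subset B(z,4\gamma r_n).
\end{equation}
Since $\Psi_n$ omits the value $0$, the sequence $(r_n)$ is bounded.

Suppose first that $z_n\to\infty$ along a subsequence. By Lemma~\ref{densitylemma}, the proportion of $B_n$ which lies in $K$ tends to zero along this subsequence. By (\ref{koebe}), the same is true of $B(z,\gamma r_n/4)$. This is impossible, since $z$ is a point of density and $(r_n)$ is bounded.

Hence $(z_n)$ is bounded. The set $U=\C\setminus P$ is a hyperbolic domain, and $K\subset f^{-1}(U)\subsetneq U$. Each component of $f^{-1}(U)$ is mapped onto $U$ as a covering. So $f$ strictly expands the hyperbolic metric of $U$, uniformly on compact subsets of $K$. Thus $(f^n)'(w)\to\infty$ at each $w\in K$ with a bounded orbit, and each such $w$ lies in $J(f)$. In particular $r_n\to0$, and there is a subsequence along which $z_n\to w\in J(f)$. Now $J(f)$ is the boundary of the basin of the origin, and so this basin contains a disc in $B(w,\gamma|w|/2)$. It follows that, along the subsequence, a definite proportion of $B_n$, and hence of $B(z,4\gamma r_n)$, lies outside $K$. This again contradicts the choice of $z$.
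\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the series diverges, then we use Theorem~\ref{sharptheo}. Suppose that it converges and that $f$ satisfies (\ref{growth}). We show that (\ref{RScond}) holds. Put $x_n=\log R_n$. Since $x_{n+1}/x_n\to\infty$, we have $\sum x_n^{-1/2}<\infty$. So we need only sum over the set $\mathcal{N}$ of those $n$ for which $\varepsilon_n>x_n^{-1/2}$.

If $n\in\mathcal{N}$, then $x_{n+2}=\log M(R_{n+1},f)\geq\exp(x_n^{1/2})$. Hence, if $n,n'\in\mathcal{N}$, $n'\geq n+2$ and $n$ is large, then
$$x_{n'+2}\geq\exp\big(\exp(x_n^{1/2}/2)\big)\geq\exp(x_n).$$
It follows that, for large $k$, at most four $n\in\mathcal{N}$ satisfy $e_k\leq x_n<e_{k+1}$. For each of these, $\varepsilon_n\leq\eta(R_n)\leq\eta(e_{k+1})$. This gives (\ref{RScond}), and Theorem~\ref{maintheo} applies.
\end{proof}

\section{Proof of Lemma~\ref{sizelemma}}
\label{Ssize}
We first prove (\ref{pointwise}). With $w_j=z/a_j$, we have
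$$L-\nu=\sum_{j=1}^\infty\left(\frac{w_j}{w_j-1}-\frac{|w_j|}{1+|w_j|}\right) \quad\text{and}\quad zL'=-\sum_{j=1}^\infty\frac{w_j}{(w_j-1)^2}.$$
Consider one term, and write $w=w_j$, $t=|w|$ and $\omega=\omega(w)$. Then
$$\left|\frac{w}{w-1}-\frac{t}{1+t}\right|=\frac{|w+t|}{|w-1|(1+t)}\leq\omega.$$
Put $\mu=(1+t)/|w-1|\geq1$, so that $\omega\mu=2t/|w-1|^2$. Since
$$(1+t)^2=(1-t)^2+4t\leq|w-1|^2+4t,$$
we have $\mu^2\leq1+2\omega\mu$, and so $\mu\leq1+2\omega$. We deduce that
$$\frac{t}{|w-1|^2}=\frac{\omega\mu}{2}\leq\omega(1+\omega) \quad\text{and}\quad |\nabla\log\omega|\leq\frac{1}{1+t}+\frac{t}{|w-1|}\leq1+\mu\leq2(1+\omega).$$
We obtain (\ref{pointwise}) by summing over $j$, since $\omega(w_j)\leq W(z)$.

Next we prove (\ref{meanW}). The function $\omega$ is integrable near $w=1$, and $\omega(w)\leq Ce^{-|\log|w||}$ when $|\log|w||\geq1$. Hence, by (\ref{nudash}), for any real $y$,
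$$\int_{\Omega(y,y+1)}W\,d\lambda\leq C\sum_{j=1}^\infty e^{-|y-\log|a_j||}\leq C\min_{y\leq x\leq y+1}\nu'(x).$$
Since $\nu$ varies by a factor of at most $e$ on $[y,y+1]$, this gives
$$\int_{\Omega(y,y+1)}\frac{W}{\nu}\,d\lambda\leq C\int_y^{y+1}\frac{\nu'(x)}{\nu(x)}\,dx.$$
We sum over those $y\in\{\alpha,\alpha+1,\ldots\}$ which are less than $\beta$. The total is at most $C\log\nu(\beta+1)\leq C(1+\log\nu(\beta))$. Equation (\ref{meanW}) follows, since $\log\nu(\beta)>1$, by (\ref{xstar}).

Finally we prove (\ref{badset}). If $z\in\Omega(\alpha,\beta)$ and $|L(z)|<2$, then $W(z)>\nu/2$, by (\ref{xstar}) and (\ref{pointwise}). By (\ref{meanW}), the set of these points has measure at most $C\log\nu(\beta)$.

It remains to consider the points at which $|f(z)|<M(e^\alpha,f)$. The function $\Phi(x)-u(z)$ is non-negative. By Jensen's formula and (\ref{nudash}), its mean value on the circle $|z|=e^x$ is
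$$\sum_{j=1}^\infty\log\left(1+e^{-|x-\log|a_j||}\right)\leq4\nu'(x).$$
If $x\geq\alpha+1$ and $|f(z)|<M(e^\alpha,f)$, then
$$\Phi(x)-u(z)>\Phi(x)-\Phi(x-1)\geq\nu(x-1)\geq\nu(x)/e.$$
So these points make up a proportion at most $4e\nu'(x)/\nu(x)$ of the circle. On integrating with respect to $x$, we find that the measure of the set in question is at most $1+4e\log\nu(\beta)$. This completes the proof.

\section{Proofs of Lemma~\ref{flowlemma} and Lemma~\ref{pulllemma}}
\label{Spull}
\begin{proof}[Proof of Lemma~\ref{flowlemma}]
The two integrals are the integrals of $\varphi$ with respect to two finite Borel measures on $\C$. By approximation in $L^1$ of the sum of these measures, we may assume that $\varphi$ is smooth.

We work on the cylinder $\C/2\pi i\mathbb{Z}$, with coordinate $\zeta=x+i\theta$. Set
$$\varphi_t(\zeta)=\varphi(e^{t\tau}f(e^\zeta)), \qfor 0\leq t\leq1.$$
Near the support of $\chi$ the function $V=\tau/L$ is holomorphic, and we regard it as a real vector field. The derivative of $\log f(e^\zeta)$ along $V$ is equal to $\tau$. Hence $\partial\varphi_t/\partial t=V\cdot\nabla\varphi_t$. Also
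$$|\operatorname{div}V|=2\left|\Real\frac{dV}{d\zeta}\right|\leq\frac{2|\tau||zL'|}{|L|^2}.$$
We apply the divergence theorem to the Lipschitz vector field $\varphi_t\chi V$. Each of the two boundary circles of $\Omega$ contributes at most $|\tau|\sup(\chi/|L|)$. Since $0\leq\varphi_t\leq1$, we obtain
$$\left|\frac{d}{dt}\int_\Omega\chi\varphi_t\,d\lambda\right|\leq\int_\Omega|\operatorname{div}(\chi V)|\,d\lambda+2|\tau|\sup\frac{\chi}{|L|}\leq|\tau|\,\mathcal{E}(\chi).$$
The lemma follows by integration over $0\leq t\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pulllemma}]
Write $\Omega=\Omega(\alpha,\beta)$ and $\Lambda=\int_\Omega(W/\nu)\,d\lambda$. Let
$$\rho(y)=\frac{1}{2\pi}\int_{-\pi}^{\pi}1_E(e^{y+i\psi})\,d\psi$$
be the proportion of the circle of radius $e^y$ which lies in $E$.

We first replace $1_E(f)$ by $\rho(u)$. Set $\chi=\max\{0,1-2W/\nu\}$. This function is Lipschitz in $\Omega$, it vanishes near the zeros of $f$, and $1-\chi\leq2W/\nu$. In the support of $\chi$ we have $W\leq\nu/2$, and so $1+W\leq\nu$. Hence, by (\ref{nudash}) and (\ref{pointwise}), almost everywhere in this support,
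$$|L|\geq\frac{\nu}{2}\geq2, \qquad |zL'|\leq W\nu, \qquad |\nabla\chi|\leq\frac{2|\nabla W|}{\nu}+\frac{2W\nu'}{\nu^2}\leq5W.$$
Thus $\mathcal{E}(\chi)\leq18\Lambda+1$. We apply Lemma~\ref{flowlemma} with $\varphi=1_E$ and $\tau=i\psi$, and take the average over $\psi\in[-\pi,\pi]$. This gives
\begin{equation}
\label{angular}
\lambda(f^{-1}(E)\cap\Omega)\leq2\Lambda+\int_\Omega\chi1_E(f)\,d\lambda\leq2\Lambda+\pi(18\Lambda+1)+\int_\Omega\rho(u)\,d\lambda.
\end{equation}

We estimate the last integral along rays. Fix a value of $\theta$ which is not the argument of any $a_j$, so that $u$ is a real-analytic function of $x$, with derivative $u_x=\Real L$. Since $0\leq\rho\leq1$, it follows from (\ref{pointwise}) that
\begin{equation}
\label{rhosplit}
\rho(u)\leq\frac{\rho(u)u_x}{\nu}+\frac{W}{\nu}.
\end{equation}
Let $H(y)=\int_{-\infty}^y\rho$. Then $0\leq H(y)\leq\Delta(E)\max\{y,0\}$, by the definition of $\Delta(E)$. So $0\leq H(u)\leq\Delta(E)\Phi(x)$, for $x\geq x_*$. We integrate by parts twice, using the facts that $\nu'>0$ and $\Phi'=\nu$, and obtain
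\begin{align*}
\int_\alpha^\beta\frac{\rho(u)u_x}{\nu}\,dx
&=\left[\frac{H(u)}{\nu}\right]_{x=\alpha}^{x=\beta}+\int_\alpha^\beta H(u)\frac{\nu'}{\nu^2}\,dx\\
&\leq\Delta(E)\left(\frac{\Phi(\beta)}{\nu(\beta)}+\int_\alpha^\beta\Phi\frac{\nu'}{\nu^2}\,dx\right)\\
&=\Delta(E)\left(\frac{\Phi(\alpha)}{\nu(\alpha)}+\beta-\alpha\right)\leq\beta\Delta(E),
\end{align*}
where the last step follows from (\ref{xstar}). Together with (\ref{rhosplit}), this shows that
$$\int_\Omega\rho(u)\,d\lambda\leq\beta\Delta(E)+\Lambda.$$
The lemma now follows from (\ref{angular}) and (\ref{meanW}), since $\log\nu(\beta)>1$.
\end{proof}

\section{Proof of Lemma~\ref{conslemma}}
\label{Scons}
We first obtain estimates which hold for a whole family of products, and then choose one member of this family.

We call an infinite set $S=\{s_1<s_2<\cdots\}$ \emph{admissible} if $s_1=100$ and all the gaps $g_j=s_{j+1}-s_j$ are at least $10$. For such a set we define even integers $m_j$ by
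$$m_1=1000 \quad\text{and}\quad m_{j+1}=\lceil g_j\rceil m_j, \qfor j\in\N,$$
and we put
$$f_S(z)=e^{-200}z^2\prod_{j=1}^\infty\left(1-ze^{-s_j}\right)^{m_j}.$$
We have $10\leq\lceil g_j\rceil\leq e^{g_j/4}$ and $s_jg_j\geq s_j+g_j$. It follows by induction that
\begin{equation}
\label{mbounds}
10m_j\leq m_{j+1}\leq e^{g_j/4}m_j, \qquad \max\{10s_j,10^{j+2}\}\leq m_j\leq e^{s_j/4},
\end{equation}
and hence that
\begin{equation}
\label{tail}
\sum_{i>j}m_ie^{s_j-s_i}\leq m_j\sum_{k=1}^\infty e^{-15k/2}\leq\frac{m_j}{1000}.
\end{equation}
By (\ref{mbounds}), $\sum m_je^{-s_j/3}<\infty$, and so $f_S$ is a {\tef} of order at most $1/3$. By (\ref{tail}), we have $|f_S(z)|\leq|z|/4$, for $|z|\leq1$.

Next we bound $f_S$ from above. By (\ref{mbounds}),
$$\sum_{i<j}m_i(s_j-s_i)=\sum_{k<j}g_k\sum_{i\leq k}m_i\leq\frac{10}{9}\sum_{k<j}m_{k+1}\leq\frac{100}{81}m_j.$$
Suppose that $|z|\leq2e^{s_j}$. Then the logarithm of the modulus of $f_S(z)$, with the $j$th factor left out, is at most
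$$2s_j+\sum_{i<j}m_i(s_j-s_i+2)+2\sum_{i>j}m_ie^{s_j-s_i}\leq\left(\frac15+\frac{100}{81}+\frac29+\frac{1}{500}\right)m_j\leq2m_j.$$
Hence $\log|f_S(z)|\leq m_j(2+\log|1-ze^{-s_j}|)$. We deduce that $\log|f_S|\leq-m_j$ in $D_j$, so that part (ii) holds for every admissible set. We deduce also that
\begin{equation}
\label{Mbound}
\log M(e^{s_j},f_S)\leq3m_j, \qfor j\in\N.
\end{equation}

We now locate the critical values. The function
$$\frac{f_S'(z)}{f_S(z)}=\frac2z+\sum_{j=1}^\infty\frac{m_j}{z-e^{s_j}}$$
is non-real off the real axis, negative on the negative real axis, and strictly decreasing between consecutive zeros of $f_S$. So, apart from its zeros, $f_S$ has exactly one critical point between each pair of consecutive zeros, and no others. Now $f_S\geq0$ on the real axis, and $f_S\leq1/16$ on $[0,e^{100}]$. Hence the critical values outside $\overline{B(0,1/4)}$ are among the numbers $e^{h_j(S)}$, where
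$$h_j(S)=\max_{s_j<x<s_{j+1}}\log f_S(e^x), \qfor j\in\N.$$

We need two facts about these numbers. The first is that
\begin{equation}
\label{hgrows}
h_j(S)\geq\tfrac13m_jg_j\geq3s_{j+1} \quad\text{and}\quad h_{j+1}(S)\geq h_j(S)+\tfrac13m_{j+1}g_{j+1}, \qfor j\in\N.
\end{equation}
To prove this, write $f_S=F_jG_j$, where $G_j$ is the product of the factors with index at least $j$. At the midpoint $x=s_j+g_j/2$, equations (\ref{mbounds}) and (\ref{tail}) give
\begin{align*}
\log G_j(e^x)&\geq m_j\log(e^{g_j/2}-1)-4m_{j+1}e^{-g_j/2}\\
&\geq m_j\left(\frac{g_j}{2}-\frac{1}{100}-4e^{-g_j/4}\right)\geq\frac13m_jg_j.
\end{align*}
Since $F_j(e^x)\geq1$ at this point, the first part of (\ref{hgrows}) follows. The second part follows from the same estimate with $j+1$ in place of $j$, because $F_{j+1}(e^x)$ is increasing for $x\geq s_j$, and $G_{j+1}(e^x)\leq1$, for $x\leq s_{j+1}$.

The second fact is that, if $S'$ is also admissible, then
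\begin{equation}
\label{stable}
|h_j(S)-h_j(S')|\leq\frac{1}{100}, \quad\text{provided that } S\cap[0,2s_{j+1}]=S'\cap[0,2s_{j+1}].
\end{equation}
Indeed, the factors of $f_S$ and $f_{S'}$ with $s_i\leq2s_{j+1}$ are the same. For $x\leq s_{j+1}$, the other factors contribute to $\log f_S(e^x)$ a quantity of modulus at most
$$2\sum_{s_i>2s_{j+1}}m_ie^{-s_i/2}\leq2\sum_{s_i>220}e^{-s_i/4}\leq\frac{1}{200},$$
and the same bound holds for $S'$.

We now choose the set $S$. With $\ell$ as in (\ref{elldef}), let $b_1=100$ and $b_{k+1}=b_k+10\ell(b_k)^2$, for $k\in\N$. We begin with the admissible set
$$S_0=\{b_k+10i : k\in\N,\ 0\leq i<\ell(b_k)\}.$$
Thus each interval $[b_k,b_{k+1})$ consists of a cluster of $\ell(b_k)$ points followed by one long gap. For $j\in\N$, define inductively
$$p_j=h_j(S_{j-1}) \quad\text{and}\quad S_j=\big(S_{j-1}\setminus(p_j-10,p_j+10)\big)\cup\{p_j\}.$$
By (\ref{hgrows}), $p_j-10$ is more than twice the $(j+1)$th element of $S_{j-1}$. So $S_j$ is admissible, and $h_j(S_j)\geq p_j-1$, by (\ref{stable}). Hence, by (\ref{mbounds}) and (\ref{hgrows}),
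$$p_{j+1}=h_{j+1}(S_j)\geq p_j+10^{j+3}, \qfor j\in\N.$$
In particular $p_j\geq10^j$, and the sets $S_j$ converge to the admissible set
$$S=\{p_j : j\in\N\}\cup\{s\in S_0 : |s-p_j|\geq10, \text{ for all } j\in\N\}.$$
We set $f=f_S$, and from now on $s_j$, $g_j$ and $m_j$ refer to this set. Since $S$ and $S_{j-1}$ agree in $[0,p_j-10]$, it follows from (\ref{stable}) that $|h_j(S)-p_j|\leq1/100$. Hence $e^{h_j(S)}\in B(e^{p_j},e^{p_j}/60)$, and part (iii) holds because $p_j\in S$.

Each point of $S_0$ is at distance less than $10$ from a point of $S$. Also, each interval $(y,y+10\ell(y)^2]$, with $y\geq100$, contains one of the points $b_k$. Hence
\begin{equation}
\label{gapbound}
g_j\leq20+10\ell(s_j+10)^2=O(\log^2s_j), \quad\text{as } j\to\infty.
\end{equation}

Next we prove (\ref{growth}), which will complete part (i). Suppose that $x$ is large, and that $s_j\leq x<s_{j+1}$. By (\ref{Mbound}),
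$$\log\log M(e^x,f)\leq\log(3m_{j+1})=\log3000+\sum_{i\leq j}\log\lceil g_i\rceil.$$
Only $O(\log x)$ of these gaps have some $p_k$ as an endpoint, and by (\ref{gapbound}) each of them contributes $O(\log\log x)$ to the sum. Every other gap is a gap of $S_0$, and lies in an interval $[b_k,b_{k+1}]$ with $b_k\leq x$. The gaps of $S_0$ in this interval contribute at most
$$\ell(b_k)\log10+2\log\ell(b_k)\leq5\ell(b_k)=\frac{b_{k+1}-b_k}{2\ell(b_k)}.$$
The intervals with $b_k\leq\sqrt x$ therefore contribute $O(\sqrt x)$ in total. If $b_k>\sqrt x$, then $1/\ell(b_k)\leq\eta(e^x)$, by (\ref{elldef}). We deduce that
$$\log\log M(e^x,f)\leq\tfrac12\eta(e^x)\big(x+O(\log^2x)\big)+O(\sqrt x).$$
Since $\eta(e^x)\geq1/\log x$, the right-hand side is at most $x\eta(e^x)$, for large $x$. This is (\ref{growth}).

To prove part (iv), suppose again that $s_j\leq x<s_{j+1}$. By (\ref{nudash}) and (\ref{mbounds}),
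$$\nu'(x)\geq\tfrac14m_je^{-g_j}\geq10^je^{-g_j}.$$
By (\ref{gapbound}), we have $g_j=O(\log^2x)$, and $j$ is at least a fixed positive multiple of $x/\log^2x$. Part (iv) follows.

Finally we prove part (v). Each interval $[b_k,b_{k+1})$ which meets $[y,y+T]$ has length at most $10\ell(e^X)^2\leq10(2X+1)^2$. So, for large $X$, those which lie in $[y+11,y+T-11]$ have total length at least $T/2$. Together they contain at least $T/(20\ell(e^X))$ points of $S_0$. Each of these points is at distance less than $10$ from a point of $S$, and no point of $S$ is this close to more than two of them. Hence $[y+1,y+T-1]$ contains at least $T/(40\ell(e^X))$ of the points $s_j$. The corresponding discs $D_j$ are pairwise disjoint and lie in $\Omega(y,y+T)$, and $|f|<1$ in each of them. Since $\lambda(D_j)$ is a positive constant, independent of $j$, part (v) follows.

\section{Proof of Lemma~\ref{densitylemma}}
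\label{Sdensity}
For large $X$, put $T=T(X)=\lceil X^3\rceil$, and define
$$d_X(y)=\frac{\lambda(K\cap\Omega(y,y+T))}{T} \quad\text{and}\quad Q(X)=\sup\{d_X(y) : 2X\leq y\leq e^X-T\}.$$
We claim that, for large $X$, and with $\Omega=\Omega(X,X+1)$,
\begin{equation}
\label{onestep}
\lambda(K\cap\Omega)\leq Q(X)\,\lambda(\{z\in\Omega : |f(z)|\geq1\})+\frac1X.
\end{equation}

As in \cite{Sgenus}, the location of the zeros gives control of $L$ in a sector which avoids them. All the $a_j$ are positive, and so
$$\Imag L(z)=-\sigma(z)\sin\theta \quad\text{and}\quad |zL'(z)|\leq\sigma(z), \quad\text{where } \sigma(z)=\sum_{j=1}^\infty\frac{|z|a_j}{|z-a_j|^2}\geq\nu'(x).$$
Define $\chi:\Omega\to[0,1]$ by
$$\chi=\min\big\{1,\max\{0,X^2|\sin\theta|-1\}\big\}.$$
Then $|\nabla\chi|\leq X^2$ and $\int_\Omega(1-\chi)\,d\lambda=O(X^{-2})$. In the support of $\chi$ we have $|\sin\theta|\geq X^{-2}$, and so, by Lemma~\ref{conslemma} part (iv),
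\begin{equation}
\label{sector}
|L|\geq|\Imag L|\geq X^8 \quad\text{and}\quad |zL'|\leq X^2|L|.
\end{equation}
Hence $\mathcal{E}(\chi)=O(X^{-6})$. We apply Lemma~\ref{flowlemma} with $\varphi=1_K$, and take the average over the rectangle $0\leq\Real\tau\leq T$, $|\Imag\tau|\leq\pi$. The average of $1_K(e^\tau f(z))$ is $d_X(u(z))$, and $1_K(f(z))=1_K(z)$. Since $|\tau|=O(X^3)$, we obtain
\begin{equation}
\label{averaged}
\lambda(K\cap\Omega)\leq\int_\Omega\chi\,d_X(u)\,d\lambda+O(X^{-2}).
\end{equation}

We divide the support of $\chi$ into three parts. Where $u\leq-T$ we have $d_X(u)=0$, because $K$ does not meet the closed unit disc. Next, each circle $|z|=e^x$ in $\Omega$ meets the support of $\chi$ in two arcs. On each arc $u$ is monotonic and $|\partial u/\partial\theta|\geq X^8$, by (\ref{sector}). So the part where $-T<u<2X$ has measure $O(X^{-5})$. Finally, since $f$ has order at most $1/3$, we have $u\leq e^{X/2}\leq e^X-T$ throughout $\Omega$. Hence, in the part where $u\geq2X$, we have both $d_X(u)\leq Q(X)$ and $|f|\geq1$. The claim (\ref{onestep}) now follows from (\ref{averaged}).

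Suppose that $X$ is large and that $2X\leq y\leq e^X-T(X)$. We apply (\ref{onestep}) with $X$ replaced by each of $y,y+1,\ldots,y+T(X)-1$, and add the results. By Lemma~\ref{conslemma} part (v), this gives
\begin{equation}
\label{recursion}
Q(X)\leq\left(1-\frac{c_1}{\ell(e^X)}\right)\sup_{2X\leq Y\leq e^X}Q(Y)+\frac{1}{2X}.
\end{equation}
Now fix a large value of $X$, and set
$$Q_n=\sup\{Q(Y) : 2^nX\leq Y\leq\exp^n(X)\}, \qfor n\geq0.$$
Since $\ell$ is non-decreasing, it follows from (\ref{recursion}) that
$$Q_{n-1}\leq\left(1-\frac{c_1}{\ell(\exp^n(X))}\right)Q_n+\frac{1}{2^nX}, \qfor n\in\N.$$
Since $Q_n\leq1$, we deduce that
$$Q(X)=Q_0\leq\prod_{k=1}^n\left(1-\frac{c_1}{\ell(\exp^k(X))}\right)+\frac1X, \qfor n\in\N.$$
By (\ref{diverges}), the product tends to zero as $n\to\infty$. Hence $Q(X)\leq1/X$, and the lemma follows from (\ref{onestep}).

\end{document}
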